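\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\FX}{\mathbf{X}}
\newcommand{\Xl}{\mathbf{X}_{\mathrm{loc}}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\tb}{t_{\mathbf{b}}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
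\newcommand{\ta}{\theta}
\newcommand{\vth}{\vartheta}
\newcommand{\vps}{\varepsilon}

\begin{document}
\title[Boltzmann equation with soft potential in a bounded domain]{A short proof of stability for the Boltzmann equation with soft potential in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dilute gas in a container is expected to relax to a Maxwellian. For cutoff soft potentials and small perturbations in a weighted $L^\infty$ space, Liu and Yang proved this under diffuse reflection in a general smooth domain, and under specular reflection in an analytic strictly convex domain. We give one short proof of both theorems. The only long-time estimate is a uniform $L^\infty$ bound for the linearized equation, which follows from compactness and a Liouville theorem. The stretched exponential decay is obtained by applying this bound a second time. The proof needs no stochastic cycles, no estimate of the macroscopic part and no $L^2$ decay theory. For specular reflection it also removes the analyticity assumption and yields the decay exponent of the periodic box.
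\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{The problem and background}
A rarefied gas in a bounded domain $\Om\subset\R^3$ evolves through collisions between its particles and through reflections at the wall. Its density $F(t,x,v)\geq0$ solves the Boltzmann equation
\begin{equation}\label{be}
\pa_tF+v\cdot\na_xF=Q(F,F),\qquad F(0,x,v)=F_0(x,v),
\end{equation}
for $t>0$ and $(x,v)\in\Om\times\R^3$. Let $n(x)$ be the outward unit normal. For $x\in\pa\Om$ and $n(x)\cdot v<0$ we impose one of two laws:
\begin{itemize}
\item diffuse reflection,
\begin{equation}\label{dbd}
F(t,x,v)=\mu(v)\int_{n(x)\cdot u>0}F(t,x,u)\,(n(x)\cdot u)\,du;
\end{equation}
\item specular reflection,
\begin{equation}\label{sbd}
F(t,x,v)=F(t,x,R_xv),\qquad R_xv=v-2(v\cdot n(x))n(x).
\end{equation}
\end{itemize}
The Maxwellian $\mu(v)=\frac1{2\pi}e^{-|v|^2/2}$ has unit flux:
\begin{equation}\label{flux}
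\int_{n(x)\cdot v>0}\mu(v)\,(n(x)\cdot v)\,dv=1.
\end{equation}
With $v'=v+[(u-v)\cdot\om]\om$ and $u'=u-[(u-v)\cdot\om]\om$, the collision operator is
\[
Q(F_1,F_2)=\int_{\R^3\times\S^2}B\,[F_1(u')F_2(v')-F_1(u)F_2(v)]\,du\,d\om .
\]
If $\phi$ is the angle between $\om$ and $u-v$, a soft potential with angular cutoff means
\[
B=|u-v|^\varrho b_0(\cos\phi),\qquad -3<\varrho<0,\qquad 0<b_0(\cos\phi)\leq C|\cos\phi|\ \text{ a.e.}
\]
Since $u'$ and $v'$ are even in $\om$, we may take $b_0$ even.

Caflisch \cite{Caf} found that soft potentials lead to stretched exponential decay, and Strain-Guo \cite{SG} proved such decay in a periodic box for all $-3<\varrho<0$. In bounded domains, the theory near $\mu$ rests on the $L^2$--$L^\infty$ method of Guo \cite{Guo}, devised for hard potentials. One first proves decay in $L^2$. This requires an estimate of the macroscopic part, obtained by contradiction in \cite{Guo} and from elliptic problems in \cite{EGKM,BCMT}. One then passes to $L^\infty$ by iterating the Duhamel formula along trajectories with many reflections. For specular reflection, \cite{Guo} needs an analytic boundary in this second step. Kim-Lee \cite{KL} removed that assumption for hard spheres, allowing also a small external potential, by means of a third iteration.

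Liu-Yang \cite{LY} carried the method over to soft potentials. For \eqref{dbd} they estimate integrals over stochastic cycles whose length grows with time. For \eqref{sbd} they give a separate argument with a time-dependent weight. Duan-Huang-Wang-Zhang \cite{DHWZ} later gave another $L^2$--$L^\infty$ proof for diffuse reflection. It allows a non-isothermal wall and loses no velocity weight in the decay estimate, for a smaller range of Gaussian weights. Recent work on Maxwell boundary conditions for hard spheres \cite{Med} still consists of the same two steps. The aim of the present paper is to prove the two theorems of \cite{LY} by a single argument in $L^\infty$, in which the $L^2$ norm serves only as a Lyapunov functional.

\subsection{Domain, characteristics and perturbation}
Let $\Om=\{\xi<0\}$ be bounded and connected, where $\xi$ is smooth and $\na\xi\neq0$ on $\{\xi=0\}$. As in \cite{Guo,LY}, $\Om$ is \emph{strictly convex} if for some $c_\xi>0$
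\begin{equation}\label{scon}
\zeta\cdot\na^2\xi(x)\zeta\geq c_\xi|\zeta|^2,\qquad x\in\overline\Om,\ \zeta\in\R^3 .
\end{equation}
A pair $(x_0,\varpi)$ is a \emph{rotational symmetry} of $\Om$ if
\begin{equation}\label{axis}
\{(x-x_0)\times\varpi\}\cdot n(x)=0\quad\text{on }\pa\Om .
\end{equation}
We split $\ga=\pa\Om\times\R^3$ into $\ga_\pm=\{\pm n\cdot v>0\}$ and $\ga_0=\{n\cdot v=0\}$, and put
\[
\CO=(\overline\Om\times\R^3)\setminus\ga_0,\qquad \tb(x,v)=\inf\{s>0:x-sv\notin\Om\}\in[0,\infty].
\]
Each $(x,v)\in\CO$ has a backward trajectory $(X_s,V_s)=(X_s,V_s)(x,v)$, $s\geq0$, with a lifetime $\tau=\tau(x,v)$.
\begin{itemize}
\item For diffuse reflection, $(X_s,V_s)=(x-sv,v)$ and $\tau=\tb$. In particular $\tau=0$ on $\ga_-$.
\item For specular reflection, where \eqref{scon} is always assumed, $\frac{d}{ds}X_s=-V_s$, and $V_s$ is constant except that it is replaced by $R_{X_s}V_s$ at the wall. A point of $\ga_-$ is reflected at $s=0$. Here $\tau=\infty$, see Lemma \ref{velocity}.
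\end{itemize}
In both cases $|V_s|=|v|$.

Writing $F=\mu+\sqrt\mu f$ turns \eqref{be} into
\begin{equation}\label{BE}
\pa_tf+v\cdot\na_xf+Lf=\Ga(f,f),\qquad f(0)=f_0 .
\end{equation}
Here $\Ga=\Ga_+-\Ga_-$ and $L=\nu-K$, with
\begin{gather*}
\Ga_+(f_1,f_2)=\int B\sqrt{\mu(u)}f_1(u')f_2(v')\,du\,d\om,\\
\Ga_-(f_1,f_2)=\int B\sqrt{\mu(u)}f_1(u)f_2(v)\,du\,d\om,\qquad \nu(v)=\int B\mu(u)\,du\,d\om,\\
Kf=\Ga_+(\sqrt\mu,f)+\Ga_+(f,\sqrt\mu)-\Ga_-(f,\sqrt\mu).
\end{gather*}
The boundary conditions become, respectively,
\begin{align}
f|_{\ga_-}&=\sqrt\mu\,Jf,\qquad Jf(t,x)=\int_{n\cdot u>0}f(t,x,u)\sqrt{\mu(u)}\,(n\cdot u)\,du,\label{DBD}\\
f|_{\ga_-}&=f(t,x,R_xv).\label{SBD}
\end{align}

The conserved quantities are described by a subspace $\CN$ of $L^2(\Om\times\R^3)$. For diffuse reflection, $\CN$ is spanned by $\sqrt\mu$. For specular reflection, it is spanned by $\sqrt\mu$, $|v|^2\sqrt\mu$, and the functions $\{(x-x_0)\times\varpi\}\cdot v\sqrt\mu$ for which \eqref{axis} holds. Thus $f_0\perp\CN$ says that $F_0$ has the mass of $\mu$ and, in the specular case, also its energy and its angular momentum about each axis of symmetry.

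\subsection{Main results}
Assume throughout that
\begin{equation}\label{qta}
0<\ta<2,\ q>0,\qquad\text{or}\qquad \ta=2,\ 0<q<1,
\end{equation}
and define
\[
w_{q,\ta}=e^{q|v|^\ta/4},\qquad
w_{q,\ta,\vth}=\exp\Big\{\frac{q|v|^\ta}8+\frac{q|v|^\ta}{8(1+t)^\vth}\Big\},\qquad
\rho_0=\frac{\ta}{\ta-\varrho}.
\]
By a \emph{solution} we mean a distributional solution such that $w_{q,\ta}f$ is bounded on bounded time intervals and the traces of $f$ satisfy the initial and boundary conditions. Uniqueness is asserted in this whole class.

\begin{theorem}\label{thm1}
Let $-3<\varrho<0$ and assume \eqref{qta}. There are $\vps_0,\la_0,C>0$ with the following property. If $F_0=\mu+\sqrt\mu f_0\geq0$, $f_0\perp\CN$ and $\|w_{q,\ta}f_0\|_\infty\leq\vps_0$, then \eqref{be}, \eqref{dbd} has a unique global solution $F=\mu+\sqrt\mu f$. It is nonnegative, and for all $t\geq0$
\begin{align}
\|w_{q,\ta}f(t)\|_\infty&\leq C\|w_{q,\ta}f_0\|_\infty,\label{bound}\\
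\|f(t)\|_\infty\leq\|w_{q/2,\ta}f(t)\|_\infty&\leq Ce^{-\la_0t^{\rho_0}}\|w_{q,\ta}f_0\|_\infty.\label{decay}
\end{align}
If in addition $\Om$ is strictly convex, and $f_0$ is continuous on $\CO$ and satisfies \eqref{DBD}, then $f$ is continuous on $[0,\infty)\times\CO$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $-3<\varrho<0$ and $\vth>0$, assume \eqref{qta}, and let $\Om$ be strictly convex. There are $\vps_0,\la_0,C>0$ with the following property. If $F_0=\mu+\sqrt\mu f_0\geq0$, $f_0\perp\CN$ and $\|w_{q,\ta}f_0\|_\infty\leq\vps_0$, then \eqref{be}, \eqref{sbd} has a unique global solution $F=\mu+\sqrt\mu f$. It is nonnegative and satisfies \eqref{bound}, \eqref{decay} and
\begin{equation}\label{decay2}
\|w_{q,\ta,\vth}f(t)\|_\infty\leq Ce^{-\la_0t^{\rho_0}}\|w_{q,\ta}f_0\|_\infty,\qquad t\geq0 .
\end{equation}
If in addition $f_0$ is continuous on $\CO$ and satisfies \eqref{SBD}, then $f$ is continuous on $[0,\infty)\times\CO$.
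\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{LY}; note that $w_{q,\ta,\vth}=w_{q,\ta}$ at $t=0$. In the specular case, \cite{LY} takes $\xi$ analytic and $\vth<-\ta/\varrho$, and obtains \eqref{decay2} with the smaller exponent $\rho_1=\frac{\ta+\vth\varrho}{\ta-\varrho}$. The improvement to $\rho_0$ was proposed in Remark 1.1 of that paper. On the other hand, our constants come from a contradiction argument and are not explicit, for either boundary condition.
\end{remark}

Let us explain the proof. If a solution of the linearized problem is extended by zero to negative times, the Duhamel formula reads $f=\CS f+r$. The term $r$ contains the data, and the operator $\CS$ commutes with time translations. Everything follows from the inequality
\begin{equation}\label{key}
\|w_{q,\ta}f\|_\infty\leq C\|w_{q,\ta}(f-\CS f)\|_\infty\qquad\text{if }f(t)\perp\CN\text{ for all }t,
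\end{equation}
where the suprema include the time variable. If \eqref{key} failed, compactness would produce a nonzero bounded solution on $(-\infty,0]$ orthogonal to $\CN$, and the energy inequality excludes this. The three difficulties met in \cite{LY} are then handled as follows.

First, $\nu$ has no positive lower bound. This does no harm in \eqref{key}, which asserts no decay: it is enough that $\int_0^\infty\nu e^{-\nu s}ds=1$ and that $K$ is small compared with $\nu$ at large velocities. Decay comes at the very end, from the same estimate applied to $e^{\la(1+t)^{\rho_0}}f$ with $q/2$ in place of $q$.

Second, a particle is reflected diffusely many times. We never follow it past the first reflection. The flux $Jf$ is carried from wall to wall by an operator whose $L^\infty$ norm is strictly less than one, and this fact replaces the stochastic cycles.

Third, the Jacobian $\det\pa_vX_s$ of the billiard flow may vanish. We only need it to be nonzero almost everywhere. Between two reflections it is a polynomial in $s$, and the law of reflection implies that this polynomial does not vanish at $s=\sqrt{-1}$.

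Several ingredients are borrowed. Compactness of $K$ goes back to Grad \cite{Grad}, and compactness of iterated Duhamel terms to Vidav \cite{Vi}. Contradiction arguments that end with a freely transported local Maxwellian appear in Desvillettes \cite{Des} and Guo \cite{Guo}; see also \cite{HL} for the linear Boltzmann equation. Our Liouville theorem is LaSalle's invariance principle applied backward in time. Integral equations for the wall flux are standard for free molecular flow \cite{KLT}. Deducing decay from a bounded response to bounded forcing is an idea of Perron \cite{Per}, and the splitting of velocities that produces $\rho_0$ is the one in \cite{Caf,SG}. The argument for the Jacobian is the billiard form of the classical fact that conjugate points are isolated \cite{Mil}. Polynomial dependence on $s$ was used by Kim-Lee \cite{KL} to show that the rank is at least two.

In Section \ref{pre} we prove the elementary facts common to both boundary conditions. Section \ref{DVP} proves Theorem \ref{thm1}. Section \ref{SVP} adds the one lemma needed for Theorem \ref{thm2}.

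\subsection{Notations and norms}
\begin{itemize}
\item We write $w=w_{q,\ta}$, $\R_-=(-\infty,0]$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. Unless stated otherwise, constants depend only on $\Om$, $B$, $q$ and $\ta$. The norm and inner product of $L^2(\Om\times\R^3)$ are $\|\cdot\|_2$ and $(\cdot,\cdot)$.
\item The functions we construct are Borel and defined at every point of $\CO$. For them $\|\cdot\|_\infty$ is the supremum over all variables not displayed. We choose a representative of $f_0$ which satisfies the boundary condition and for which $\sup|wf_0|$ equals the essential supremum. One may take $f_0=0$ on $\ga$; in the continuity statements one keeps the given $f_0$.
\item $\FX$ is the Banach space of Borel functions on $\R_-\times\CO$ with $\|wf\|_\infty<\infty$. We say that $f_j\to f$ in $\Xl$ if $w(f_j-f)\to0$ uniformly on $[-T,0]\times\CO$ for every $T$. The symbol $\rightharpoonup$ denotes weak-$*$ convergence in $L^\infty(\R_-\times\Om\times\R^3)$.
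\end{itemize}

\section{Preliminary}\label{pre}
We take two classical facts from kinetic theory, see \cite[Chapters 3, 7 and 9]{CIP}.

\smallskip
\noindent(A) \emph{Collision invariants.} The map $(u,v)\mapsto(u',v')$ preserves $B\,du\,dv$. Call $(a+b\cdot v+c|v|^2)\sqrt\mu$ an invariant. Then $L$ annihilates the invariants. If $wf$ is bounded, then $Lf$ and $\Ga(f,f)$ are orthogonal to them in $L^2(\R^3)$, and $\int fLf\,dv\geq0$, with equality only if $f$ is an invariant.

\smallskip
\noindent(B) \emph{Green's formula.} If $wh$ and $w(\pa_t+v\cdot\na_x)h$ are bounded, then $h$ is Lipschitz along almost every free flight. Its end values define its traces, and
\[
\Big[\int_{\Om\times\R^3}h\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_{\ga}h\,(n\cdot v)\,dS\,dv\,dt=\int_{t_1}^{t_2}\!\!\int_{\Om\times\R^3}(\pa_t+v\cdot\na_x)h .
\]

From $|v|^2\leq|u'|^2+|v'|^2$ and \eqref{qta} we get, for some $\delta>0$,
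\begin{equation}\label{wprop}
w(v)\leq w(u')w(v'),\qquad w\sqrt\mu\leq Ce^{-\delta|v|^2}.
\end{equation}
The function $\nu$ is continuous and radial. Splitting the integral at $|u-v|=\langle v\rangle/2$ shows that, for each fixed $a>0$,
\begin{equation}\label{nu}
\int_{\R^3}|u-v|^\varrho\mu^a(u)\,du\sim\langle v\rangle^\varrho\sim\nu(v),
\end{equation}
where $\sim$ means that the ratio lies between two positive constants.

We need only qualitative information on $K$.

\begin{lemma}\label{es.k}
One has $Kf(v)=\int\bk(v,u)f(u)\,du$, where $v\mapsto\bk(v,\cdot)$ is continuous from $\R^3$ to $L^1(\R^3)$. Moreover, there is a bounded function $\eta$, with $\eta(v)\to0$ as $|v|\to\infty$, such that
\begin{equation}\label{Ktail}
w(v)|Kf(v)|\leq\eta(v)\nu(v)\|wf\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Put $z=u-v$. Each of the three terms of $Kf$ has the form
\[
\int\beta_v(z,\om)f(v+p(z,\om))\,dz\,d\om,\qquad p\in\{z,\ (z\cdot\om)\om,\ z-(z\cdot\om)\om\},
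\]
where $v\mapsto\beta_v\in L^1(dz\,d\om)$ is continuous by dominated convergence. Under the measure $e^{-|z|^2}dz\,d\om$, the distribution of $p$ is rotation invariant, and $|p|$ is distributed as the length of a Gaussian vector of dimension $3$, $1$ or $2$. So the distribution of $p$ is absolutely continuous, that is,
\begin{equation}\label{null}
p^{-1}(E)\text{ is a null set whenever $E\subset\R^3$ is a null set.}
\end{equation}
Hence the image of $\beta_v\,dz\,d\om$ under $p$ has a density $k_v$, and $\|k_v-k_{\bar v}\|_{L^1}\leq\|\beta_v-\beta_{\bar v}\|_{L^1}$. The kernel of this term is $k_v(u-v)$. The first claim follows, since translations are continuous in $L^1$.

Next, \eqref{wprop} gives
\begin{gather*}
w(v)|Kf(v)|\leq C\|wf\|_\infty\int|u-v|^\varrho\sqrt{\mu(u)}\,I(u,v)\,du,\\
I(u,v)=\int_{\S^2}\big(e^{-\delta|u'|^2}+e^{-\delta|v'|^2}+e^{-\delta|v|^2}\big)\,d\om .
\end{gather*}
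The function $I$ is bounded. Since $|u'-u|=|z||\cos\phi|$ and $|v'-u|=|z||\sin\phi|$, it tends to zero as $|v|\to\infty$, uniformly for bounded $u$. By \eqref{nu} we may take $\eta(v)=C\sup_u\mu^{1/4}(u)I(u,v)$.
\end{proof}

\begin{lemma}\label{es.ga}
One has
\begin{gather}
\|\nu^{-1}w\Ga(f_1,f_2)\|_\infty\leq C\|wf_1\|_\infty\|wf_2\|_\infty,\label{Ga.inf}\\
\|\Ga_\pm(f_1,f_2)\|_2+\|\Ga_\pm(f_2,f_1)\|_2\leq C\|wf_1\|_\infty\|f_2\|_2.\label{Ga.2}
\end{gather}
If $wf$ is bounded and $f$ is continuous on $[0,T]\times\CO$, then so are $Kf$ and $\Ga(f,f)$, and $Jf$ is continuous on $[0,T]\times\pa\Om$.
\end{lemma}

\begin{proof}
Estimate \eqref{Ga.inf} follows from \eqref{wprop} and \eqref{nu}. The Cauchy--Schwarz inequality, the boundedness of $\nu$ and the change of variables in (A) give
\[
\int|\Ga_\pm(f_1,f_2)|^2dv\leq C\iint|u-v|^\varrho f_1(u)^2f_2(v)^2\,du\,dv .
\]
The right side is symmetric in $f_1,f_2$, and $\int|u-v|^\varrho w^{-2}(u)\,du$ is bounded. This proves \eqref{Ga.2}. Finally, fix $(x,v)\in\CO$. By \eqref{null}, the points $(x,u)$, $(x,u')$ and $(x,v')$ lie in $\CO$ for almost every $(z,\om)$. The continuity statements then follow by dominated convergence.
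\end{proof}

The next two lemmas concern the linearized equation
\begin{equation}\label{lin}
\pa_tf+v\cdot\na_xf+Lf=g
\end{equation}
with either boundary condition.

\begin{lemma}\label{energy}
Let $f$ solve \eqref{lin} with \eqref{DBD} or \eqref{SBD} on $[t_1,t_2]$, and let $wf$ and $wg$ be bounded. Then
\begin{equation}\label{en}
\|f(t_2)\|_2^2+2\int_{t_1}^{t_2}(Lf,f)\,dt\leq\|f(t_1)\|_2^2+2\int_{t_1}^{t_2}(g,f)\,dt .
\end{equation}
If $f(t_1)\perp\CN$ and $g(t)\perp\CN$ for all $t$, then $f(t_2)\perp\CN$.
\end{lemma}

\begin{proof}
Let $x\in\pa\Om$. If $h$ satisfies \eqref{SBD}, or if $|h|\leq\sqrt\mu\,J|h|$ on $\ga_-$, then
\begin{equation}\label{sign}
\int_{\R^3}h^2\,(n\cdot v)\,dv\geq0 .
\end{equation}
Indeed, in the first case the integral vanishes. In the second, \eqref{flux} and the Cauchy--Schwarz inequality give $\int_{n\cdot v<0}h^2|n\cdot v|\leq(J|h|)^2\leq\int_{n\cdot v>0}h^2|n\cdot v|$. So (B), applied to $f^2$, gives \eqref{en}. For $\psi\in\CN$ we have $v\cdot\na_x\psi=0$ and $(Lf,\psi)=0$. Also $\int f\psi\,(n\cdot v)\,dv=0$ on $\pa\Om$, by \eqref{flux} or by the symmetry $v\mapsto R_xv$. Now apply (B) to $f\psi$.
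\end{proof}

\begin{lemma}\label{rigid}
Let $f\in\FX$ solve \eqref{lin} on $\R_-$ with $g=0$ and with \eqref{DBD} or \eqref{SBD}. If $\|f(t)\|_2$ is constant, then $f$ agrees almost everywhere with a fixed element of $\CN$.
\end{lemma}

\begin{proof}
By \eqref{en} and (A), $f=(a+b\cdot v+c|v|^2)\sqrt\mu$ almost everywhere, with bounded functions $a,b,c$ of $(t,x)$, and $(\pa_t+v\cdot\na_x)f=0$. Comparing powers of $v$ gives, in the sense of distributions,
\[
\pa_ta=0,\qquad\pa_tb+\na a=0,\qquad\pa_ib_l+\pa_lb_i=-2\delta_{il}\pa_tc,\qquad\na c=0 .
\]
Thus $\pa_t^2b=0$. As $b$ is bounded on a half-line in time, $\pa_tb=0$. Then $\na a=0$ and $\pa_t^2c=0$, whence $\pa_tc=0$ for the same reason. So $a$ and $c$ are constants and $\na b$ is antisymmetric. The latter forces $\na^2b=0$, so that $b=\bar b+x\times\varpi$ with constant vectors $\bar b,\varpi$.

The traces of $f$ are the boundary values of this smooth function. Under \eqref{DBD}, for $x\in\pa\Om$ the polynomial $a+b(x)\cdot v+c|v|^2$ is constant on a half-space. Hence $c=0$, and the affine field $b$ vanishes on $\pa\Om$ and therefore everywhere. Under \eqref{SBD}, $b\cdot n=0$ on $\pa\Om$, so $\int_\Om b_i=\int_\Om\operatorname{div}(x_ib)=0$. Hence $b=(x-x_0)\times\varpi$, where $x_0$ is the centroid of $\Om$, and \eqref{axis} holds.
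\end{proof}

The following is the velocity lemma of \cite{Guo}, with its proof.

\begin{lemma}\label{velocity}
Assume \eqref{scon}. A specular trajectory starting in $\CO$ has finitely many reflections in each interval $[0,T]$, and all of them are transversal.
\end{lemma}

\begin{proof}
We may assume $v\neq0$. Put $\sigma(s)=\xi(X_s)\leq0$. Between reflections we have $c_\xi|v|^2\leq\sigma''\leq C|v|^2$ and $|\sigma'''|\leq C|v|\sigma''$. So $\alpha=(\sigma')^2-2\sigma\sigma''$ satisfies $|\alpha'|=2|\sigma\sigma'''|\leq C|v|\alpha$. Moreover $\alpha(0)>0$, and $\alpha$ is unchanged by a reflection. Hence $\alpha\geq\alpha_T>0$ up to time $T$. Between two consecutive reflections, $\sigma'$ rises from at most $-\sqrt{\alpha_T}$ to at least $\sqrt{\alpha_T}$. This takes time at least $2\sqrt{\alpha_T}/(C|v|^2)$.
\end{proof}

We finally set up the integral equation. Define
\begin{align*}
\CT g(t,x,v)&=\int_0^\tau e^{-\nu(v)s}g(t-s,X_s,V_s)\,ds,\\
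\CD f(t,x,v)&=e^{-\nu(v)\tau}\sqrt{\mu(v)}\,Jf(t-\tau,X_\tau),\qquad\qquad\CS=\CD+\CT K .
\end{align*}
We put $\CD f=0$ where $\tau=\infty$, so $\CD=0$ for specular reflection. Since $|V_s|=|v|$,
\begin{equation}\label{T}
\|w\CT g\|_\infty\leq\|\nu^{-1}wg\|_\infty .
\end{equation}
By \eqref{wprop} and \eqref{Ktail}, $\CS$ is bounded on $\FX$. It commutes with time translations, and $\CS f(t)$ depends only on the values of $f$ up to time $t$.

\begin{definition}
Let $wf$ be bounded on $[0,T]\times\CO$ for every $T$. We call $f$ a \emph{mild solution} of \eqref{lin} with datum $f_0$ if, after $f$ and $g$ are extended by zero to $t<0$, at every point
\begin{equation}\label{mild}
f=\CS f+\CT g+\one_{\{0\leq t<\tau\}}e^{-\nu(v)t}f_0(X_t,V_t).
\end{equation}
\end{definition}

This is the variation of constants formula. It says exactly that \eqref{lin} holds as an ordinary differential equation along each trajectory, with the starting value prescribed by the initial or the boundary condition. So a mild solution is a solution, and its traces are its pointwise values. In the same way, every $f\in\FX$ with $f=\CS f$ solves \eqref{lin} on $\R_-$ with $g=0$ and satisfies the boundary condition. By the product rule, if $f$ is a mild solution and $m(t)$ is $C^1$, then $mf$ is a mild solution with datum $m(0)f_0$ and source $mg+m'f$.

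\begin{definition}\label{reg}
A point of $(0,\infty)\times\CO$ is \emph{regular} if one of the following holds for all $(s,x,v)$ in a relative neighborhood of it:
\begin{itemize}
\item[(a)] $s>\tau(x,v)$;
\item[(b)] $s<\tau(x,v)$, the pair $(X_s,V_s)$ is the restriction of a smooth function of $(s,x,v)$ on an open subset of $\R^7$, and $\det\pa_vX_s\neq0$.
\end{itemize}
\end{definition}

\section{Diffuse reflection boundary value problem}\label{DVP}
In this section the boundary condition is \eqref{DBD}. We keep the general notation $\tau,X_s,V_s$, because Section \ref{SVP} will use the same proofs.

\subsection{Compactness for the linearized equation}
The geometry of $\Om$ enters through the next two lemmas.

\begin{lemma}\label{dreg}
For every $x\in\overline\Om$, the point $(s,x,v)$ is regular for almost every $(s,v)\in(0,\infty)\times\R^3$.
\end{lemma}

\begin{proof}
Since $\det\pa_vX_s=-s^3$, it suffices to show that $\tb$ is continuous at $(x,v)$ for almost every $v$. This holds whenever $(x,v)\in\CO$, $v\neq0$ and $n(x-\tb v)\cdot v\neq0$, because the zeros of $s\mapsto\xi(x-sv)$ in $[0,\tb]$ are then simple. If instead $n(x-\tb v)\cdot v=0$, then $v/|v|$ is a critical value of the map $y\mapsto(x-y)/|x-y|$ from $\pa\Om\setminus\{x\}$ to $\S^2$. These directions form a null set by Sard's theorem.
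\end{proof}

\begin{lemma}\label{kappa}
One has
\[
\ka:=\sup_{x\in\pa\Om}\int_{n\cdot v>0}e^{-\nu(v)\tb(x,v)}\mu(v)\,(n\cdot v)\,dv<1 .
\]
\end{lemma}

\begin{proof}
There is $r_0>0$ such that, for each $x\in\pa\Om$, the open ball of radius $r_0$ centered at $x-r_0n(x)$ lies in $\Om$. Hence $\tb\geq2r_0(n\cdot v)/|v|^2$. After a rotation, \eqref{flux} gives
\[
\ka\leq\int_{v_1>0}e^{-2r_0\nu(v)v_1/|v|^2}\mu(v)\,v_1\,dv<1 .\qedhere
\]
\end{proof}

Lemma \ref{kappa} will be used through the identity
\begin{equation}\label{JD}
J\CD f(t,x)=\int_{n\cdot v>0}e^{-\nu(v)\tau}Jf(t-\tau,X_\tau)\,\mu(v)\,(n\cdot v)\,dv .
\end{equation}
We next observe that large velocities and the remote past contribute little to $\CS$.

\begin{lemma}\label{memory}
Let $f_j$ be bounded in $\FX$. If $Jf_j\to0$ uniformly on compact subsets of $\R_-\times\pa\Om$, then $\CD f_j\to0$ in $\Xl$. If $Kf_j\to0$ uniformly on compact subsets of $\R_-\times\overline\Om\times\R^3$, then $\CT Kf_j\to0$ in $\Xl$.
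\end{lemma}

\begin{proof}
For $|v|>N$, \eqref{wprop} and \eqref{Ktail} give $w|\CD f_j|\leq Ce^{-\delta N^2}$ and $w|\CT Kf_j|\leq C\sup_{|u|>N}\eta(u)$. For $|v|\leq N$ we have $\nu\geq\nu_N>0$. So the case $\tau>S$ in $w\CD f_j$, and the range $s>S$ in $w\CT Kf_j$, contribute at most $Ce^{-\nu_NS}$. For $t\in[-T,0]$, what remains involves only times in $[-T-S,0]$ and speeds at most $N$, and tends to zero uniformly. Let $j\to\infty$, then $S\to\infty$, then $N\to\infty$.
\end{proof}

The next lemma turns weak convergence into uniform convergence of velocity averages.

\begin{lemma}\label{mix}
Let $f_j$ be bounded in $\FX$, with $f_j\rightharpoonup0$. Then
\[
\int_{\R^3}\varphi(v)\,\CT Kf_j(t,x,v)\,dv\to0
\]
uniformly for $(t,x,\varphi)$ in compact subsets of $\R_-\times\overline\Om\times L^1(\R^3)$.
\end{lemma}

\begin{proof}
The functions $\CT Kf_j$ are uniformly bounded, and the hypotheses pass to subsequences. So it suffices to treat a fixed $\varphi$ along a convergent sequence $(t_j,x_j)\to(t_*,x_*)$. The integral is then $\iint\varphi\,\nu e^{-\nu s}H_j\,ds\,dv$, where
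\[
H_j(s,v)=\one_{\{s<\tau(x_j,v)\}}\,\nu(v)^{-1}Kf_j\big(t_j-s,X_s(x_j,v),V_s(x_j,v)\big).
\]
The $H_j$ are uniformly bounded by \eqref{Ktail}, and $\varphi\,\nu e^{-\nu s}$ is integrable on $(0,\infty)\times\R^3$. By Lemma \ref{dreg}, the pairs $(s,v)$ for which $(s,x_*,v)$ is regular form an open set of full measure. By density and a partition of unity, it is enough to prove $\iint\chi H_j\to0$ for continuous $\chi$ with compact support in a small neighborhood of one such pair.

In case (a) of Definition \ref{reg}, $\chi H_j=0$ for large $j$. In case (b), the map $(s,x,v)\mapsto(s,x,X_s(x,v))$ is a local diffeomorphism. Write its inverse as $v=\bar v(s,x,y)$. For large $j$, changing variables gives
\begin{gather*}
\iint\chi H_j\,ds\,dv=\int_{\R_-\times\Om\times\R^3}\Psi(t_j-t,x_j,y,u)\,f_j(t,y,u)\,dt\,dy\,du,\\
\Psi(s,x,y,u)=\frac{\chi(s,\bar v)}{\nu(\bar v)}\,|\det\pa_y\bar v|\;\bk\big(V_s(x,\bar v),u\big),
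\end{gather*}
where $\Psi$ is extended by zero. For $x$ near $x_*$, the map $(s,x,y)\mapsto\Psi(s,x,y,\cdot)\in L^1(\R^3)$ is continuous by Lemma \ref{es.k}, and it vanishes for $(s,y)$ outside a fixed compact set. Hence $\Psi(t_j-t,x_j,y,u)$ converges in $L^1(dt\,dy\,du)$. Since $f_j$ is bounded and $f_j\rightharpoonup0$, the integral tends to zero.
\end{proof}

\begin{proposition}\label{compact}
Let $f_j$ be bounded in $\FX$, and let $f_j-\CS f_j\to0$ in $\FX$.
\begin{itemize}
\item[(i)] If $f_j\rightharpoonup0$, then $f_j\to0$ in $\Xl$.
\item[(ii)] In any case, a subsequence converges in $\Xl$ to some $f\in\FX$ with $f=\CS f$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Write
\begin{equation}\label{split}
f_j=\CD f_j+\CT Kf_j+r_j,\qquad\|wr_j\|_\infty\to0 .
\end{equation}

\noindent\emph{Step 1. The boundary term.} The function
\[
M(T)=\limsup_{j\to\infty}\ \sup_{[-T,0]\times\pa\Om}|Jf_j|
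\]
is bounded and nondecreasing. Apply $J$ to \eqref{split}. The functions $\sqrt{\mu(v)}\,(n(x)\cdot v)_+$, $x\in\pa\Om$, form a compact subset of $L^1(\R^3)$. So $J\CT Kf_j\to0$ uniformly on compact sets, by Lemma \ref{mix}. In \eqref{JD}, the velocities with $\tau>S$ satisfy $|v|\leq\operatorname{diam}(\Om)/S$. Lemma \ref{kappa} therefore gives
\[
M(T)\leq\ka M(T+S)+CS^{-4}.
\]
Letting $S,T\to\infty$, we get $M(\infty)\leq\ka M(\infty)$, so $M=0$. By Lemma \ref{memory}, $\CD f_j\to0$ in $\Xl$.

\smallskip
\noindent\emph{Step 2. The collision term.} Apply $K$ to \eqref{split}. By Step 1, $K(\CD f_j+r_j)\to0$ uniformly on compact sets. The same holds for $K\CT Kf_j$ by Lemma \ref{mix}, since $\{\bk(v,\cdot):|v|\leq N\}$ is compact in $L^1(\R^3)$. So it holds for $Kf_j$, and Lemma \ref{memory} gives $\CT Kf_j\to0$ in $\Xl$. This proves (i).

\smallskip
(ii) Pass to a weak-$*$ convergent subsequence. For any indices $j_l,j_l'\to\infty$, part (i) applies to $f_{j_l}-f_{j_l'}$. Hence the subsequence is Cauchy in $\Xl$ and has a limit $f\in\FX$. Lemma \ref{memory}, applied to $f_j-f$, gives $\CS f_j\to\CS f$ in $\Xl$. Thus $f=\CS f$.
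\end{proof}

\subsection{$L^\infty$ existence for the linearized equation}
We can now prove the key inequality.

\begin{proposition}\label{apriori}
There is $C>0$ such that \eqref{key} holds for every $f\in\FX$ with $f(t)\perp\CN$ for all $t\leq0$.
\end{proposition}

\begin{proof}
Since $w^{-1}\in L^2(\R^3)$, convergence in $\Xl$ implies convergence in $L^2$ at each time. In particular it preserves orthogonality to $\CN$.

\smallskip
\noindent\emph{Step 1. A Liouville theorem.} Suppose in addition that $f=\CS f$. We show that $f=0$. By \eqref{en}, $\|f(t)\|_2$ is nonincreasing, so it tends to $\ell=\sup_t\|f(t)\|_2<\infty$ as $t\to-\infty$. Apply Proposition \ref{compact}(ii) to the translates $f(t-j)$. The limit $\bar f=\CS\bar f$ satisfies $\|\bar f(t)\|_2=\ell$ and $\bar f(t)\perp\CN$ for all $t\leq0$. By Lemma \ref{rigid}, $\ell=0$. So $f=0$ almost everywhere. Proposition \ref{compact}(i), applied to the constant sequence $f$, shows that $f=0$ everywhere.

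\smallskip
\noindent\emph{Step 2. Contradiction.} If no constant works, there are $f_j\in\FX$, orthogonal to $\CN$ at all times, with $\|wf_j\|_\infty=1$ and $f_j-\CS f_j\to0$ in $\FX$. Choose $t_j\leq0$ with $\|wf_j(t_j)\|_\infty\geq\frac12$, and apply Proposition \ref{compact}(ii) to $f_j(t+t_j)$, $t\leq0$. The limit satisfies $f=\CS f$, $f(t)\perp\CN$ and $\|wf(0)\|_\infty\geq\frac12$. This contradicts Step 1.
\end{proof}

\begin{proposition}\label{linear}
Let $wf_0$ be bounded, and let $\nu^{-1}wg$ be bounded on $[0,T]\times\CO$ for every $T$.
\begin{itemize}
\item[(i)] Equation \eqref{lin} has a unique mild solution $f$ with datum $f_0$.
\item[(ii)] If $f_0\perp\CN$ and $g(t)\perp\CN$ for all $t$, then $f(t)\perp\CN$ for all $t$, and
\begin{equation}\label{main}
\sup_{0\leq t\leq T}\|wf(t)\|_\infty\leq C\|wf_0\|_\infty+C\sup_{0\leq t\leq T}\|\nu^{-1}wg(t)\|_\infty
\end{equation}
with $C$ independent of $T$.
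\item[(iii)] Suppose that $\Om$ is strictly convex, $g$ is continuous on $[0,\infty)\times\CO$, and $f_0$ is continuous on $\CO$ and satisfies the boundary condition. Then $f$ is continuous on $[0,\infty)\times\CO$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) For functions on $[0,T]\times\CO$, extended by zero to $t<0$, put
\[
\|f\|_\Lambda=\sup e^{-\Lambda t}w|f|,\qquad|f|_\Lambda=\sup e^{-\Lambda t}|Jf|\leq C\|f\|_\Lambda .
\]
By \eqref{wprop}, \eqref{JD} and \eqref{Ktail}, with constants independent of $\Lambda>0$,
\[
\|\CD f\|_\Lambda\leq C_0|f|_\Lambda,\qquad|\CD f|_\Lambda\leq\ka|f|_\Lambda,\qquad\|\CT Kf\|_\Lambda\leq\frac C\Lambda\|f\|_\Lambda .
\]
With $A=2C_0/(1-\ka)$ it follows that
\[
\|\CS f\|_\Lambda+A|\CS f|_\Lambda\leq\frac{C(1+A)}\Lambda\|f\|_\Lambda+\frac{1+\ka}2A|f|_\Lambda .
\]
For large $\Lambda$, the right side of \eqref{mild} is therefore a contraction in the norm $\|\cdot\|_\Lambda+A|\cdot|_\Lambda$. Since $T$ is arbitrary, (i) follows.

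(ii) Lemma \ref{energy} gives $f(t)\perp\CN$. Apply Proposition \ref{apriori} to $f(t+T)$, $t\leq0$, and bound $f-\CS f$ by means of \eqref{mild} and \eqref{T}.

(iii) In the space used in (i), the continuous functions on $[0,T]\times\CO$ with $f(0)=f_0$ form a nonempty closed set. It suffices to check that the contraction preserves this set. By \eqref{scon}, every backward exit is transversal, so $\tau:\CO\to[0,\infty]$ is continuous. By Lemma \ref{es.ga} and dominated convergence, $\CT(Kf+g)$ is continuous, and it vanishes at $t=0$. The rest of the right side of \eqref{mild} equals
\[
e^{-\nu t}f_0(X_t,v)\ \text{ for }t<\tau,\qquad e^{-\nu\tau}\sqrt\mu\,Jf(t-\tau,X_\tau)\ \text{ for }t\geq\tau .
\]
Both expressions are continuous. Since $f_0=\sqrt\mu\,Jf_0$ on $\ga_-$, they agree at $t=\tau$, and their value at $t=0$ is $f_0$.
\end{proof}

\subsection{Nonlinear existence}\label{non.ex}
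\begin{proof}[Proof of Theorem \ref{thm1}, except for \eqref{decay}]
\emph{Existence and continuity.} For $h$ with $wh$ bounded on $[0,\infty)\times\CO$, let $\Phi h$ be the mild solution of \eqref{lin} with datum $f_0$ and source $\Ga(h,h)$. This source is orthogonal to $\CN$ by (A). From \eqref{main} and \eqref{Ga.inf},
\begin{align*}
\|w\Phi h\|_\infty&\leq C_1\|wf_0\|_\infty+C_1\|wh\|_\infty^2,\\
\|w(\Phi h-\Phi\bar h)\|_\infty&\leq C_1(\|wh\|_\infty+\|w\bar h\|_\infty)\|w(h-\bar h)\|_\infty .
\end{align*}
If $8C_1^2\vps_0\leq1$, then $\Phi$ is a contraction of the ball $\|wh\|_\infty\leq2C_1\|wf_0\|_\infty$. Its fixed point $f$ solves \eqref{BE} with the boundary condition, obeys \eqref{bound}, and satisfies $f(t)\perp\CN$. Under the continuity hypotheses, all iterates of $\Phi$ starting from $0$ are continuous, by Lemma \ref{es.ga} and Proposition \ref{linear}(iii). Hence so is $f$.

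\smallskip
\noindent\emph{Uniqueness.} Let $\bar f$ be another solution. Then $h=f-\bar f$ solves \eqref{lin} with zero datum and source $\Ga(f,h)+\Ga(h,\bar f)$. On any interval $[0,T]$, \eqref{en} and \eqref{Ga.2} give
\begin{equation}\label{gron}
\|h(t)\|_2^2\leq C\int_0^t\|h(s)\|_2^2\,ds,
\end{equation}
where $C$ depends on the bounds for $wf$ and $w\bar f$. So $h=0$.

\smallskip
\noindent\emph{Positivity.} The function $G=F/\sqrt\mu=\sqrt\mu+f$ solves $(\pa_t+v\cdot\na_x)G=\Ga(G,G)$ with the same boundary condition as $f$, and $wG$ is bounded. Now let $h=\max\{-G,0\}$. Then $h(0)=0$. Since $-G(u')G(v')\leq|G(u')|h(v')+h(u')|G(v')|$ and $hG=-h^2$,
\[
(\pa_t+v\cdot\na_x)h^2=-2h\Ga(G,G)\leq2h\big\{\Ga_+(|G|,h)+\Ga_+(h,|G|)+\Ga_-(|G|,h)\big\}.
\]
On $\ga_-$ we have $h\leq\sqrt\mu\,Jh$, so \eqref{sign} holds. By (B) and \eqref{Ga.2}, $h$ satisfies \eqref{gron}. Hence $h=0$ and $F\geq0$ almost everywhere.
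\end{proof}

\subsection{Nonlinear $L^\infty$ decay}\label{non.de}
\begin{proof}[Proof of \eqref{decay}]
Let $m(t)=e^{\la(1+t)^{\rho_0}}$ with $0<\la\leq q/16$. We claim that
\begin{equation}\label{m}
\nu(v)^{-1}m'(t)\leq C\la\big\{m(t)+w(v)^{1/2}\big\},
\end{equation}
with $C$ independent of $\la$. Note that $m'\leq\la(1+t)^{\rho_0-1}m$ and $\rho_0|\varrho|/\ta=1-\rho_0$. If $|v|^\ta\leq(1+t)^{\rho_0}$, then $\nu^{-1}\leq C(1+t)^{1-\rho_0}$, so $\nu^{-1}m'\leq C\la m$. Otherwise $m\leq e^{\la|v|^\ta}\leq w^{1/4}$. As $\nu^{-1}\leq Cw^{1/4}$, we then get $\nu^{-1}m'\leq C\la w^{1/2}$. This proves \eqref{m}.

The function $mf$ is a mild solution of \eqref{lin} with datum $e^\la f_0$ and source $m'f+\Ga(f,mf)$. Both are orthogonal to $\CN$. The pair $(q/2,\ta)$ also satisfies \eqref{qta}, so \eqref{main} holds with the weight $w_{q/2,\ta}=w^{1/2}$. Put
\[
Y_T=\sup_{0\leq t\leq T}m(t)\|w^{1/2}f(t)\|_\infty<\infty .
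\]
By \eqref{m}, and \eqref{Ga.inf} with the weight $w^{1/2}$,
\[
Y_T\leq C\|wf_0\|_\infty+C\la\big(Y_T+\|wf\|_\infty\big)+C\|wf\|_\infty Y_T .
\]
In view of \eqref{bound}, the terms containing $Y_T$ on the right can be absorbed if $\la$ and $\vps_0$ are small. Thus $Y_T\leq C\|wf_0\|_\infty$ for all $T$. This is \eqref{decay}, and Theorem \ref{thm1} is proved.
\end{proof}

\section{Specular reflection boundary value problem}\label{SVP}
In this section $\Om$ is strictly convex and the boundary condition is \eqref{SBD}. Thus $\tau=\infty$ and $\CS=\CT K$.

\subsection{$L^\infty$ theory for the linearized equation}
Let $(x,v)\in\CO$ with $v\neq0$. Denote by $0\leq s_1<s_2<\cdots$ the reflection times and by $y_1,y_2,\dots$ the reflection points, and put $s_0=0$. For $s_k<s<s_{k+1}$ we can write
\begin{equation}\label{line}
X_s=p_k-sv_k,\qquad V_s=v_k .
\end{equation}
Here $(p_0,v_0)=(x,v)$, and for $k\geq1$
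\begin{equation}\label{refl}
y_k=p_{k-1}-s_kv_{k-1}=p_k-s_kv_k,\qquad\xi(y_k)=0,\qquad v_k=R_{y_k}v_{k-1}.
\end{equation}
By Lemma \ref{velocity}, $s_k$ is a simple root of both $\xi(p_{k-1}-sv_{k-1})$ and $\xi(p_k-sv_k)$. By the implicit function theorem, \eqref{refl} locally determines $s_k$, $y_k$ and $(p_k,v_k)$ as smooth functions of $(p_{k-1},v_{k-1})$. In the same way it determines $(p_{k-1},v_{k-1})$ as a smooth function of $(p_k,v_k)$. Consequently $s_k$ and $y_k$ are locally smooth in $(x,v)$, and
\begin{equation}\label{diffeo}
(x,v)\mapsto(p_k,v_k)\ \text{ is locally the restriction of a diffeomorphism in }\R^6 .
\end{equation}
This includes the points of $\ga_+$, and those of $\ga_-$, where $s_1=0$.

\begin{lemma}\label{sreg}
For $(x,v)\in\CO$ with $v\neq0$, the function $\det\pa_vX_s$ has at most three zeros in each interval $(s_k,s_{k+1})$. Consequently, for every $x\in\overline\Om$, the point $(s,x,v)$ is regular for almost every $(s,v)$.
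\end{lemma}

\begin{proof}
Keep $x$ fixed, and let $d$ be the differential with respect to $v$. We claim that
\begin{equation}\label{form}
v_k\cdot dp_k=0\qquad\text{for all }k .
\end{equation}
This is clear for $k=0$. For $l=k-1$ and for $l=k$ we have $p_l=y_k+s_kv_l$ and $|v_l|=|v|$, so
\[
v_l\cdot dp_l=v_l\cdot dy_k+|v|^2\,ds_k+s_k\,v\cdot dv .
\]
Since $v_k-v_{k-1}$ is normal to $\pa\Om$ and $dy_k$ is tangent to it, the two expressions are equal. This proves \eqref{form} by induction.

Let $P=\pa_vp_k$ and $Z=\pa_vv_k$, and let $\pa_i,\pa_l$ denote derivatives in the components of $v$. Differentiating \eqref{form} gives $\pa_iv_k\cdot\pa_lp_k=-v_k\cdot\pa_i\pa_lp_k$. So $Z^TP$ is symmetric and, with $\mathrm i=\sqrt{-1}$,
\[
(P-\mathrm iZ)^*(P-\mathrm iZ)=P^TP+Z^TZ .
\]
This matrix is positive definite, because $\ker P\cap\ker Z=\{0\}$ by \eqref{diffeo}. Hence the polynomial $\det(P-sZ)$, whose degree is at most three, does not vanish at $s=\mathrm i$. By \eqref{line} it equals $\det\pa_vX_s$ on $(s_k,s_{k+1})$, which proves the first statement. It follows that $(s,x,v)$ is regular for all but countably many $s$. Fubini's theorem gives the second statement.
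\end{proof}

\begin{proposition}\label{slinear}
Propositions \ref{compact}, \ref{apriori} and \ref{linear} hold for specular reflection.
\end{proposition}

\begin{proof}
Lemmas \ref{memory} and \ref{mix} hold with the same proofs, Lemma \ref{sreg} taking the place of Lemma \ref{dreg}. Since $\CD=0$, Step 1 in the proof of Proposition \ref{compact} is not needed, and the rest is unchanged. Lemmas \ref{energy} and \ref{rigid} cover both boundary conditions, so the proofs of Proposition \ref{apriori} and Proposition \ref{linear}(ii) are also unchanged. In Proposition \ref{linear}(i), $\CS=\CT K$ is a contraction in the norm $\|\cdot\|_\Lambda$ itself.

For Proposition \ref{linear}(iii), we must check that the right side of \eqref{mild} is continuous when $f$ is. By \eqref{line}--\eqref{diffeo}, the map $(s,x,v)\mapsto(X_s,V_s)\in\CO$ is continuous wherever $s$ is not a reflection time. This is also true at $v=0$, since nearby trajectories have no reflection within a bounded time. So $\CT(Kf+g)$ is continuous by dominated convergence. At a reflection time the only limit points of $(X_s,V_s)$ are $(y_k,v_{k-1})$ and $(y_k,v_k)$, and $f_0$ takes the same value at both. So $f_0(X_t,V_t)$ is continuous as well.
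\end{proof}

\subsection{Nonlinear existence and time decay}
\begin{proof}[Proof of Theorem \ref{thm2}]
Sections \ref{non.ex} and \ref{non.de} use the boundary condition only through Lemma \ref{energy}, Proposition \ref{linear}, and the inequality \eqref{sign} for the negative part of $F/\sqrt\mu$. The first covers \eqref{SBD}, and the second holds by Proposition \ref{slinear}. The third holds because the negative part itself satisfies \eqref{SBD}. We thus obtain existence, uniqueness, positivity, continuity, \eqref{bound} and \eqref{decay}.

It remains to prove \eqref{decay2}. With $a=(1+t)^{-\vth}$ we have $w_{q,\ta,\vth}=w^a(w^{1/2})^{1-a}$. Therefore
\[
\|w_{q,\ta,\vth}f(t)\|_\infty\leq\|wf(t)\|_\infty^a\|w^{1/2}f(t)\|_\infty^{1-a}\leq Ce^{-\la_0(1-a)t^{\rho_0}}\|wf_0\|_\infty .
\]
For $t\geq1$ we have $1-a\geq1-2^{-\vth}$. Replacing $\la_0$ by $(1-2^{-\vth})\la_0$, and enlarging $C$ to cover $t\leq1$, we obtain \eqref{decay2}.
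\end{proof}

\end{document}
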